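\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\lfr}{\mathfrak{l}}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myproblem}[mythm]{Problem}
\theoremstyle{definition}
\newtheorem{myrem}[mythm]{Remark}

\title[The equation $U_n=b^m$ for varying Lucas sequences]{On the Diophantine equation $U_n=b^m$ for varying Lucas sequences and the Nagell--Ljunggren problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
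Let $(U_n)_{n\in\NN}$ be a Lucas sequence with roots $|\alpha|>|\beta|$. We prove that there is an effectively computable absolute constant $p_0$ with the following property. If $U_n$ is a $q$-th power for an odd prime $q$, and if $p>p_0$ is a prime factor of $n$ with $|\beta|\leq|\alpha|^{1-p^{-1/60}}$, then the minus class group of $\QQ(\alpha,\zeta_p)$ has $q$-rank greater than $p^{1/60}$. We then turn to the Nagell--Ljunggren equation $(x^n-1)/(x-1)=y^m$. It has only finitely many solutions in all four unknowns, unless for infinitely many $p$ the minus class group of $\QQ(\zeta_p)$ has $q$-rank greater than $p^{1/60}$ for some odd prime $q$. The proof combines a Frobenius congruence with Runge's method and linear forms in logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about the Pillai-type equation
\begin{equation}\label{eq:pillai}
U_n-b^m=c
\end{equation}
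as long as either the linear recurrence sequence $(U_n)_{n\in\NN}$ or the base $b$ is fixed. Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ} fixed a sequence with a dominant root and showed, under some technical conditions, that for large $b$ there are at most two solutions with large $n$. Heintze and Ziegler \cite{HZ} fixed $b$ and let the sequence vary. One would like to let both vary, but this is a serious problem already for $c=0$. Indeed, for the sequences with roots $x$ and $1$ we arrive at the Nagell--Ljunggren equation
\begin{equation}\label{eq:NL}
\frac{x^n-1}{x-1}=y^m,\qquad |x|>1,\quad |y|>1,\quad n>2,\quad m\geq2.
\end{equation}
Its study goes back to 1920. The known solutions are
\[
\frac{3^5-1}{3-1}=11^2,\qquad \frac{7^4-1}{7-1}=20^2,\qquad \frac{18^3-1}{18-1}=\frac{(-19)^3-1}{(-19)-1}=7^3,
\]
and it is an open problem whether the number of solutions is finite. We refer to the survey \cite{BuMi} and to Table~\ref{table:refs}.

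\begin{table}[h]
\caption{Some results on $U_n=b^m$ with $m\geq 2$}\label{table:refs}
\begin{tabular}{p{0.26\textwidth}p{0.27\textwidth}p{0.37\textwidth}}
\hline
$U_n$ & result & authors\\ \hline
fixed Lucas sequence & finiteness & Peth\H{o} \cite{Petho}; Shorey, Stewart \cite{ShSt}\\
Fibonacci numbers & complete solution & Bugeaud, Mignotte, Siksek \cite{BMS}\\
$(x^n-1)/(x-1)$ & finiteness for fixed $x$ & Shorey, Tijdeman \cite{ShTi}\\
$(x^n-1)/(x-1)$ & $n$ has at most four prime factors & Bugeaud, Mih\u{a}ilescu \cite{BuMih}\\
$(x^n-1)/(x-1)$ & $n$ has at most three prime factors & Bennett, Levin \cite{BL}\\ \hline
\end{tabular}
\end{table}

The central case of \eqref{eq:NL} is that of prime exponents $n=p$ and $m=q$. Here the ideal $(x-\zeta_p)$ of the $p$-th cyclotomic field is a $q$-th power. If $q$ does not divide the relative class number $h_p^-$, then one can pass from ideals to numbers. Criteria that rule out solutions under this hypothesis are due to Bugeaud, Hanrot and Mignotte \cite{BHM}, Mih\u{a}ilescu \cite{Mih07}, and Chen and Mih\u{a}ilescu (see the account in \cite{ShiYang}). Dupuy \cite{Dupuy} treated the companion equation with $py^q$ on the right hand side. Such criteria cannot be expected to give finiteness. The number $h_p^-$ grows faster than exponentially, and already $3\mid h_p^-$ is believed to hold for a positive proportion of all primes $p$.

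For the first case of Fermat's equation, Eichler \cite{Eichler} replaced Kummer's hypothesis $p\nmid h_p^-$ by a hypothesis that allows a class group of $p$-rank about $\sqrt p$. A rank criterion for Catalan's equation was given by Schlage-Puchta \cite{SP}. In this paper we prove a theorem of this kind for \eqref{eq:NL}: with finitely many effectively computable exceptions, a solution forces the $q$-rank of the minus class group of $\QQ(\zeta_p)$ to exceed $p^{1/60}$. One expects that this never happens for large $p$. However, we are not able to prove that, so the finiteness statement which we obtain for \eqref{eq:NL} is conditional. The criterion itself is unconditional, and it holds uniformly for all Lucas sequences with a sufficiently dominant root.

The paper is organised as follows. In Section~\ref{sec:results} we state the general result (Theorem~\ref{thm:main}) and its application to \eqref{eq:NL} (Theorem~\ref{thm:NL}), together with some remarks and open problems. Section~\ref{sec:approx} provides the tools from Diophantine approximation, and Section~\ref{sec:overview} explains the strategy. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:NL}.

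\section{Notation and results}\label{sec:results}

Let $\alpha,\beta$ be algebraic integers such that $\alpha+\beta$ and $\alpha\beta$ are coprime rational integers and $|\alpha|>|\beta|>0$. In particular $\alpha$ and $\beta$ are real. We call
\[
U_n=\frac{\alpha^n-\beta^n}{\alpha-\beta}
\]
a Lucas sequence with dominant root $\alpha$. The roots may be rational or irrational.

We write $\zeta_p=e^{2\pi i/p}$. Let $K$ be an imaginary abelian field and $q$ an odd prime. The ideal classes $C$ of $K$ with $C^q=1$ and $\overline C=C^{-1}$ form a vector space over $\FF_q$. Its dimension $r_q(K)$ is the $q$-rank of the minus class group, and $q^{r_q(K)}$ divides the relative class number of $K$. Our main result is the following theorem:

\begin{mythm}\label{thm:main}
There exists an effectively computable absolute constant $p_0$ with the following property. Let $p>p_0$ be a prime, let $q$ be an odd prime, and let $(U_n)_{n\in\NN}$ be a Lucas sequence with dominant root $\alpha$ such that
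\begin{equation}\label{eq:dom}
|\beta|\leq|\alpha|^{1-p^{-1/60}}.
\end{equation}
Assume that
\begin{equation}\label{eq:central}
U_n=d\,b^q
\end{equation}
for a positive multiple $n$ of $p$ and integers $b,d$, where $d$ has no prime factor congruent to $\pm1$ modulo $p$. Then
\[
r_q\big(\QQ(\alpha,\zeta_p)\big)>p^{1/60}.
\]
\end{mythm}

\begin{myrem}
The constant $p_0$ depends neither on the sequence nor on $b$, $d$ or $q$, and $q=p$ is allowed. Condition \eqref{eq:dom} is automatic if $|\beta|\leq1$. We have not tried to optimise the exponent $1/60$.
\end{myrem}

\begin{myrem}
Theorem~\ref{thm:main} applies to the generalized Fermat equation $x^p+z^p=y^q$ in coprime nonzero integers with $|x|>|z|$. Here we take $\alpha=x$, $\beta=-z$ and $d\in\{1,p\}$. So if $p>p_0$ and $r_q(\QQ(\zeta_p))\leq p^{1/60}$, then every solution satisfies $|z|>|x|^{1-p^{-1/60}}$.
\end{myrem}

For rational roots the criterion also has an elementary form. Fix a primitive root $g$ modulo $p$, let $a_j$ be the least positive residue of $g^j$, and put
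\[
\Psi_p(X)=\sum_{j=0}^{p-2}a_jX^j,\qquad
i_q(p)=\deg\gcd\big(\Psi_p(X),\,X^{(p-1)/2}+1\big),
\]
where the greatest common divisor is taken in $\FF_q[X]$. We call a pair $(p,q)$ of odd primes \emph{exceptional} if $r_q(\QQ(\zeta_p))>p^{1/60}$ and, in the case $q\neq p$, also $i_q(p)>p^{1/60}$.

\begin{mythm}\label{thm:NL}
Apart from an effectively computable finite set, every solution $(x,y,n,m)$ of Equation~\eqref{eq:NL} has the following property: the exponents $n$ and $m$ are odd, and $(p,q)$ is exceptional for all primes $p\mid n$ and $q\mid m$.
\end{mythm}

\begin{mycor}\label{cor:NL}
If only finitely many primes $p$ occur in an exceptional pair $(p,q)$, then Equation~\eqref{eq:NL} has only finitely many solutions. If for a given odd prime $q$ only finitely many pairs $(p,q)$ are exceptional, then it has only finitely many solutions with $q\mid m$.
\end{mycor}

\begin{myrem}
The new content of Theorem~\ref{thm:NL} lies in the pairs with $q\mid h_p^-$. Sometimes these can be handled without knowing the class number. For example, let $p=2\ell+1$ with an odd prime $\ell$, and let $q\neq p$ be an odd prime which is a primitive root modulo $\ell$. Then $(X^\ell+1)/(X+1)$ is irreducible over $\FF_q$. Since $\Psi_p\equiv\sum_{j<\ell}(2a_j-p)X^j$ modulo $X^\ell+1$, it can only divide $\Psi_p$ if the numbers $2a-p$ with $1\leq a<p$ take at most two values modulo $q$. This is not the case. So $i_q(p)\leq1$ and $(p,q)$ is not exceptional.
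\end{myrem}

If $\Psi_p$ behaved like a random polynomial modulo $q$, then the expected value of $i_q(p)$ would be $O(\log p)$. This is only a heuristic, and the following questions remain:

\begin{myproblem}
Are there only finitely many exceptional pairs?
\end{myproblem}

\begin{myproblem}
Does Theorem~\ref{thm:main} hold without Condition~\eqref{eq:dom}?
\end{myproblem}

\section{Results from Diophantine approximation}\label{sec:approx}

Throughout the paper $C_1,C_2,\ldots$ are effectively computable positive absolute constants. We write $h(\eta)$ for the absolute logarithmic height of an algebraic number $\eta$. For a polynomial or Laurent polynomial $E$ we denote by $\|E\|$ the sum of the absolute values of its coefficients. The Mahler measure $\mathcal M(E)$ of a polynomial in one variable is multiplicative and at most $\|E\|$.

We need Siegel's lemma in the following form, see \cite[Lemma 2.9.1]{BG}.

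\begin{mylemma}[Siegel]\label{lem:siegel}
A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients of absolute value at most $B$, where $B\geq1$, has a nonzero integer solution whose entries have absolute value at most $NB$.
\end{mylemma}

The next statement is the case of two logarithms of \cite[Corollary 2.3]{Matveev}.

\begin{myprop}[Matveev]\label{prop:matveev}
Let $\eta_1,\eta_2$ be nonzero elements of a number field of degree $D$ contained in $\CC$, and fix nonzero values of their logarithms. Let $b_1,b_2$ be integers with $|b_1|,|b_2|\leq B$ and $\Gamma:=b_1\log\eta_1+b_2\log\eta_2\neq0$. If $A_j\geq\max(Dh(\eta_j),|\log\eta_j|,0.16)$, then
\[
\log|\Gamma|\geq-2^{32}D^2(1+\log D)(1+\log B)A_1A_2.
\]
\end{myprop}

We use it to show that many conjugate polynomials cannot all be very small at the same root of unity. It is essential that the bound depends on $q$ only through $q/S$, and on $p$ only through $\log p$.

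\begin{mylemma}\label{lem:root}
Let $p,q$ be odd primes and let $\omega$ be a primitive $p$-th root of unity. Let $N\geq1$ and $1\leq S<q$ be integers, put $\kappa=qN/S$, and assume that $4\kappa<p-1$. Let $E\in\ZZ[Z,T]$ satisfy $\deg_TE\leq N$ and $\|E\|\leq e^N$, and assume that $E(\zeta_q,T)$ is not the zero polynomial. Then
\[
\max_{1\leq s\leq S}|E(\zeta_q^s,\omega)|\geq\exp\big(-C_1N\kappa^3(\log p)^2\big).
\]
\end{mylemma}

\begin{proof}
Assume that the maximum is less than $e^{-2\kappa}\varrho^N$, where $0<\varrho\leq p^{-2}$. As $\kappa\geq1$, it is enough to deduce that $\log(1/\varrho)\leq C_2\kappa^3(\log p)^2$.

The leading coefficients of the polynomials $E(\zeta_q^s,T)$, $1\leq s<q$, have absolute value at most $e^N$, and their product is a nonzero integer. Since $qN=\kappa S$, for at least $S/2$ of the indices $s\leq S$ the leading coefficient has absolute value at least $e^{-2\kappa}$. For each such $s$ the polynomial $E(\zeta_q^s,T)$ has a root in the disc $|T-\omega|<\varrho$. Thus
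\[
\mathcal E(T)=\prod_{s=1}^{q-1}E(\zeta_q^s,T)\in\ZZ[T]
\]
has at least $S/2$ roots in this disc, counted with multiplicity, whereas
\[
\deg\mathcal E+\log\mathcal M(\mathcal E)\leq2qN=2\kappa S.
\]
Both quantities are additive in products. So $\mathcal E$ has an irreducible factor $f\in\ZZ[T]$, of degree $D$ say, with $\nu\geq1$ roots in the disc and
\[
D+\log\mathcal M(f)\leq4\kappa\nu.
\]

If $\nu\geq2$, then we estimate the discriminant of $f$ and get
\[
1\leq\varrho^{\nu(\nu-1)}2^{D(D-1)}\mathcal M(f)^{2D-2}.
\]
Hence $\nu(\nu-1)\log(1/\varrho)\leq(4\kappa\nu)^2$, which gives $\log(1/\varrho)\leq32\kappa^2$.

If $\nu=1$, let $\eta$ be the root in the disc. We have $Dh(\eta)\leq4\kappa$ and $D\leq4\kappa<p-1$, so $\eta\neq\omega$. Write $\omega=e^{2\pi ij/p}$ with $0<|j|<p/2$ and $\eta=\omega e^z$ with $0<|z|\leq2\varrho$. With $\log\eta=2\pi ij/p+z$ and $\log(-1)=\pi i$ we get
\[
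p\log\eta-2j\log(-1)=pz\neq0.
\]
Proposition~\ref{prop:matveev} with $A_1=4\kappa$, $A_2=\pi$ and $B=p$ gives the required bound.
\end{proof}

Finally, for small $p$ in Theorem~\ref{thm:NL} we use the results of \cite{Baker} and \cite{SchTi}.

\begin{myprop}[Baker, Schinzel--Tijdeman]\label{prop:super}
Let $f\in\ZZ[X]$ have degree at least $3$ and only simple roots, and let $d$ be a nonzero integer. For all integer solutions of $f(X)=dY^m$ with $m\geq2$, the number $|X|$ is bounded by an effectively computable constant depending only on $f$ and $d$.
\end{myprop}

\section{Overview of the proofs}\label{sec:overview}

After a reduction to $n=p$, the ideals $(\alpha-\beta\zeta_p^j)$ are essentially $q$-th powers. We only work with small indices, $|j|\leq k+1$, where $k$ is a little larger than $p^{1/60}$. If the rank is at most $p^{1/60}$, then many products of these numbers are $q$-th powers in $\QQ(\alpha,\zeta_p)$. This starting point is Eichler's \cite{Eichler}. Each product is the value at $\zeta_p$ of a rational function whose degree is far smaller than $p$. We exploit this twice and obtain contradictory bounds for $\lambda=\log|\alpha/\beta|$, see Table~\ref{table:overview}.

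\begin{table}[h]
\caption{Overview of the proof of Theorem~\ref{thm:main}, where $k=\lfloor p^{1/56}\rfloor$}\label{table:overview}
\begin{tabular}{lll}
\hline
 & bound & tool\\ \hline
\textbf{Lemma \ref{lem:q}} & $q\leq p^3$ & Liouville's inequality\\
\textbf{Lemma \ref{lem:lower}} & $\lambda\gg p/k^4$, so $\lambda>k^{51}$ & Frobenius congruence at $2$\\
\textbf{Lemma \ref{lem:small}} & $\lambda\ll k^{50}(\log p)^2$ if $q\leq40k^2$ & Runge's method, high order\\
\textbf{Lemma \ref{lem:large}} & $\lambda\ll k^{10}(\log p)^2$ if $q>40k^2$ & Runge's method, many powers\\ \hline
\end{tabular}
\end{table}

For the lower bound we compare a $q$-th root with its image under a Frobenius automorphism. A suitable quotient is congruent to $1$ at all primes above $2$, so it is given by one and the same binomial series at all of them. If $\alpha$ is small, this forces the quotient to be a rational function of $\zeta_p$ of small degree and height, and differentiation leads to a contradiction. The use of Frobenius congruences is familiar from the height bound of Amoroso and Dvornicich \cite{AD}. For a fixed rational function, qualitative results on values at roots of unity were obtained by Dvornicich and Zannier \cite{DZ} with a different method.

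For the upper bound we expand the $q$-th roots in powers of $\beta/\alpha$, as in Mih\u{a}ilescu's work \cite{Mih04,Mih07}. These expansions contain unknown $q$-th roots of unity, which depend on the embedding. We have enough products to make a linear combination small in all embeddings at once, so that it vanishes. Then its first nonzero coefficient is very small. Liouville's inequality would lose a factor $p$ at this point, which is too much. But the coefficient is a polynomial of small degree in a $p$-th root of unity, so Lemma~\ref{lem:root} applies.

Theorem~\ref{thm:NL} follows by adding Stickelberger's theorem and Proposition~\ref{prop:super}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section the assumptions of Theorem~\ref{thm:main} are in force. We put
\[
k=\lfloor p^{1/56}\rfloor,\qquad \zeta=\zeta_p,\qquad K_0=\QQ(\alpha),\qquad K=K_0(\zeta),\qquad \Sigma=\operatorname{Gal}(K/\QQ),
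\]
so that $|\Sigma|<2p$. We tacitly enlarge $p_0$ finitely many times, always in an effective way. In particular we may use that $p^{1/60}\log p$ is much smaller than $k$.

The numbers $\alpha^{n/p}$ and $\beta^{n/p}$ are again the roots of a Lucas sequence with dominant root. They satisfy \eqref{eq:dom} and generate $K_0$. From now on $\alpha$ and $\beta$ denote these powers. Put
\[
u_j=\alpha-\beta\zeta^j,\qquad u=u_1\cdots u_{p-1}=\frac{\alpha^p-\beta^p}{\alpha-\beta}.
\]
Then $u$ is a positive integer and Equation~\eqref{eq:central} becomes $uu'=db^q$, where the integer $u'=U_{n/p}$ divides $u_0$ in $\OO_K$. Further, put
\[
H=|\alpha|,\qquad t=\beta/\alpha,\qquad \lambda=-\log|t|.
\]
The square of $H-|\beta|$ is one of the integers $(\alpha\pm\beta)^2$, so $H-|\beta|\geq1$. Together with $H|\beta|\geq1$ this gives $H>1.6$. By \eqref{eq:dom} we therefore have
\begin{equation}\label{eq:Hlambda}
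\log H\leq k\lambda\qquad\text{and}\qquad 1<\log(2H)\leq3k\lambda.
\end{equation}

Each $\sigma\in\Sigma$ either fixes or interchanges $\alpha$ and $\beta$. We put $\omega_\sigma=\sigma(\zeta)$ in the first case and $\omega_\sigma=\sigma(\zeta)^{-1}$ in the second. In both cases $\sigma(u_j)$ equals $\alpha-\beta\omega_\sigma^j$ up to a root of unity. Since complex conjugation fixes $\alpha$, every primitive $p$-th root of unity occurs as some $\omega_\sigma$. Hence the ideals $(u_1),\ldots,(u_{p-1})$ are conjugate.

\begin{mylemma}\label{lem:ideals}
There are $\epsilon\in\{0,1\}$ and pairwise coprime ideals $\afr_j\neq(1)$ of $\OO_K$, indexed by the nonzero residues $j$ modulo $p$ and coprime to $2p$, such that
\[
(u_j)=(1-\zeta)^\epsilon\afr_j^q.
\]
Moreover, $2^q\leq pH^{p-1}$.
\end{mylemma}

\begin{proof}
Let $\lfr$ be a prime ideal above a prime $\ell\neq p$ which divides $u_j$, where $p\nmid j$. As $\alpha$ and $\beta$ are coprime, $\lfr$ divides neither $\alpha\beta$ nor any $u_i$ with $i\not\equiv j\pmod p$. In particular $\ell\nmid u'$. The number $\alpha/\beta\in K_0$ has order $p$ modulo $\lfr$, so $p\mid\ell^2-1$. Thus $\ell\nmid2d$, and both the exponent of $\lfr$ in $u_j$ and the exponent of $\ell$ in $u$ are divisible by $q$.

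For the primes above $p$ we write $u_j=(\alpha-\beta)+\beta(1-\zeta^j)$. If $p$ does not divide the integer $(\alpha-\beta)^2$, then $u_j$ is coprime to $p$. Otherwise $\beta$ is coprime to $p$, and since $p>3$, the numbers $u_j$ and $1-\zeta$ have the same valuation at each prime above $p$.

This gives the factorisation, as well as $u=p^\epsilon y^q$ with a positive integer $y$. From $H-|\beta|\geq1$ we get $p<H^{p-2}/2\leq u\leq pH^{p-1}$. So $y\geq2$, and the conjugate ideals $\afr_j$ are different from $(1)$.
\end{proof}

Let $\A$ be the group generated by the ideal classes of the $\afr_j\afr_{-j}^{-1}$. These classes are killed by $q$ and inverted by complex conjugation, so $\dim_{\FF_q}\A\leq r_q(K)$. For the rest of the section we assume that
\begin{equation}\label{eq:rank}
\dim_{\FF_q}\A\leq p^{1/60},
\end{equation}
and we derive a contradiction.

For $1\leq a\leq k$ we define
\[
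V_a(T,X)=(1-XT^{a+1})(1-XT^{-a})(1-XT^{-1}),\qquad G_a(T,X)=\frac{V_a(T,X)}{V_a(T^{-1},X)},
\]
as well as
\[
v_a=u_{a+1}u_{-a}u_{-1},\qquad g_a=v_a/\overline{v_a}=G_a(\zeta,t).
\]
The three exponents of $T$ in $V_a$ add up to zero, which implies $G_a(T^{-1},X^{-1})=G_a(T,X)$. Therefore
\begin{equation}\label{eq:conj}
\sigma(g_a)=G_a(\omega_\sigma,t)\quad\text{and}\quad|\sigma(g_a)|=1\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
For $\theta\in\ZZ^k$ we write $g^\theta=\prod_ag_a^{\theta_a}$, $G^\theta=\prod_aG_a^{\theta_a}$ and $|\theta|=\max_a|\theta_a|$. If $a$ is the largest index with $\theta_a\neq0$, then $\afr_{a+1}$ occurs in $(g^\theta)$ with exponent $q\theta_a$. So the $g_a$ are multiplicatively independent. In the same way the factors $1-XT^{a+1}$ show that the $G_a$ are independent modulo $q$-th powers in $\CC(T,X)^*$.

\begin{mylemma}\label{lem:index}
The lattice $\Lambda=\{\theta\in\ZZ^k: g^\theta\in K^{*q}\}$ contains $q\ZZ^k$, and its index in $\ZZ^k$ is $q^r$ with $r\leq p^{1/60}+1$.
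\end{mylemma}

\begin{proof}
By Lemma~\ref{lem:ideals} the ideal $(g^\theta)$ is the $q$-th power of a fractional ideal whose class lies in $\A$. This defines a homomorphism $\ZZ^k\to\A$. For $\theta$ in its kernel we have $g^\theta=\upsilon\delta^q$ with a unit $\upsilon$ and $\delta\in K^*$, and thus
\[
g^{2\theta}=g^\theta/\overline{g^\theta}=(\upsilon/\overline\upsilon)\,(\delta/\overline\delta)^q.
\]
By Kronecker's theorem $\upsilon/\overline\upsilon$ is a root of unity. As $q$ is odd, $g^\theta$ is a root of unity times a $q$-th power. The roots of unity of $K$ form a cyclic group, so $\Lambda$ has index at most $q$ in the kernel.
\end{proof}

Choose a basis $b_1,\ldots,b_k$ of $\ZZ^k$ such that $qb_1,\ldots,qb_r,b_{r+1},\ldots,b_k$ is a basis of $\Lambda$. We send $qb_j$ to $g^{b_j}$ for $j\leq r$, and $b_j$ to a $q$-th root of $g^{b_j}$ in $K$ for $j>r$. This gives a homomorphism $\Lambda\to K^*$, $\theta\mapsto\gamma_\theta$, with
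\[
\gamma_\theta^q=g^\theta\quad(\theta\in\Lambda),\qquad \gamma_{q\theta}=g^\theta\quad(\theta\in\ZZ^k).
\]
Liouville's inequality for these numbers reads as follows.

\begin{mylemma}\label{lem:liouville}
Let $m$ be a positive integer and let $\eta\neq0$ be an integer linear combination of numbers $\gamma_\theta$ with $|\theta|\leq m$. Then
\[
\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\log|\sigma(\eta)|\geq-\frac{18k^2m}{q}\,\lambda.
\]
\end{mylemma}

\begin{proof}
Put $v=\prod_av_a\overline{v_a}$. By \eqref{eq:Hlambda} its conjugates have absolute value at most $(2H)^{6k}\leq e^{18k^2\lambda}$. For $|\theta|\leq m$ the number $v^mg^\theta$ is an algebraic integer, and hence so is $v^{m/q}\gamma_\theta$. Thus $v^m\eta^q$ is a nonzero element of $\OO_K$, and its norm has absolute value at least $1$.
\end{proof}

Next we expand the $q$-th roots. For $\theta\in\ZZ^k$ let
\[
f_\theta(T,X)=\prod_{a=1}^kG_a(T,X)^{\theta_a/q}=\sum_{j\geq0}f_{\theta,j}(T)X^j,
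\]
where each of the $6k$ factors $(1-XT^i)^{\pm\theta_a/q}$ is given by the binomial series. The series converges for $|T|=1$ and $|X|<1$, and we have $f_{\theta+\theta'}=f_\theta f_{\theta'}$ and $f_{q\theta}=G^\theta$. By \eqref{eq:conj} we get for $\theta\in\Lambda$ and $\sigma\in\Sigma$ that
\begin{equation}\label{eq:chi}
\sigma(\gamma_\theta)=\chi_\sigma(\theta)\,f_\theta(\omega_\sigma,t),
\end{equation}
where $\chi_\sigma$ is a character of $\Lambda/q\ZZ^k$.

Recall that $q^{2i}\binom{c/q}{i}\in\ZZ$ for all integers $c$, and that $|\binom{c/q}{i}|\leq1$ if $|c|\leq q$. So for $|\theta|\leq q$ the Laurent polynomial $f_{\theta,j}$ only involves exponents between $-2kj$ and $2kj$, and
\begin{equation}\label{eq:coeff}
q^{2j}f_{\theta,j}\in\ZZ[T,T^{-1}],\qquad\|f_{\theta,j}\|\leq(6k)^j.
\end{equation}
If in addition $\lambda\geq\log(12k)$, then for all $J\geq0$ we obtain
\begin{equation}\label{eq:tail}
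\Big|\sum_{j\geq J}f_{\theta,j}(\omega_\sigma)t^j\Big|\leq2(6k)^Je^{-J\lambda}.
\end{equation}

\begin{mylemma}\label{lem:q}
We have $q\leq p^3$.
\end{mylemma}

\begin{proof}
Assume that $q>p^3$. We first show that $\lambda\leq3p$, and for this we may suppose that $\lambda\geq\log(12k)$. The kernel of $\chi_{\mathrm{id}}$ has index at most $q^{r+1}<q^{k/2}$ in $\ZZ^k$. So it contains some $\theta\neq0$ with $|\theta|\leq\sqrt q$. The number $\eta=\gamma_\theta-1$ is nonzero because the $g_a$ are independent. Its conjugates have absolute value at most $2$, and $|\eta|\leq12ke^{-\lambda}$ by \eqref{eq:chi} and \eqref{eq:tail}. Lemma~\ref{lem:liouville} yields
\[
\log(12k)-\lambda+2p\log2\geq-36k^2pq^{-1/2}\lambda\geq-\lambda/2,
\]
so indeed $\lambda\leq3p$. Now \eqref{eq:Hlambda} and Lemma~\ref{lem:ideals} give $q\log2\leq\log p+3kp^2$, which contradicts $q>p^3$.
\end{proof}

Lemmas~\ref{lem:index} and~\ref{lem:q} imply that
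\begin{equation}\label{eq:room}
2^k\geq4pq^{r+1}.
\end{equation}
We come to the lower bound for $\lambda$.

\begin{mylemma}\label{lem:lower}
We have $\lambda\geq10^{-6}p/k^4$. In particular, $\lambda>k^{51}$.
\end{mylemma}

\begin{proof}
Put $D=32k^2$ and $\Omega=30k\log(2H)$. By \eqref{eq:Hlambda} we have $30k\leq\Omega\leq90k^2\lambda$. So it is enough to refute the assumption
\begin{equation}\label{eq:smallOmega}
\Omega<\frac{p}{200D}.
\end{equation}
In this proof, for a polynomial over $K_0$ the symbol $\|\cdot\|$ denotes the maximum over the embeddings of $K_0$.

\smallskip\noindent\textbf{Step 1: The Frobenius congruence.}
Let $\OO$ be the ring of those elements of $K_0$ which are integral at all primes above $2$. The discriminant of $T^p-1$ is odd, so the corresponding ring for $K$ is $\OO[\zeta]$. It has the $\OO$-basis $\zeta^j$, $0\leq j<[K:K_0]$, and $[K:K_0]\geq(p-1)/2$. For $c\in\OO$ the element $c^4-c$ lies in every prime above $2$. The ramification indices are at most $2$, so $c^8\equiv c^2\pmod2$. It follows that
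\begin{equation}\label{eq:frob}
R(T^4)^2\equiv R(T)^8\pmod 2\qquad\text{for all }R\in\OO[T].
\end{equation}
The group $\operatorname{Gal}(K/K_0)$ has index at most $2$ in $(\ZZ/p\ZZ)^*$. Hence it contains an element $\tau$ with $\tau(\zeta)=\zeta^4$.

By \eqref{eq:room} there is some $\theta\in\Lambda$ with $|\theta|=1$. Since
\[
G_a(T,t)=\frac{(\alpha-\beta T^{a+1})(\alpha T^a-\beta)(\alpha T-\beta)}{(\alpha T^{a+1}-\beta)(\alpha-\beta T^a)(\alpha-\beta T)},
\]
we have $G^\theta(T,t)=A_0/B_0$, where $A_0$ and $B_0$ are products of at most $3k$ such binomials and have degree at most $2k^2$. Put
\[
w=\frac{\tau(\gamma_\theta)^2}{\gamma_\theta^8},\qquad A=A_0(T^4)^2B_0(T)^8,\qquad B=B_0(T^4)^2A_0(T)^8.
\]
The polynomials $A,B$ have degree at most $D$, and $\|A\|,\|B\|\leq e^\Omega$. By Lemma~\ref{lem:ideals} the numbers $\gamma_\theta$ and $B(\zeta)$ are units of $\OO[\zeta]$. Using \eqref{eq:frob} we obtain
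\[
w^q=A(\zeta)/B(\zeta),\qquad w\equiv1\pmod2,\qquad A\equiv B\pmod2.
\]
Note that $B(\zeta)w\in\OO_K$ and that all conjugates of $w$ have absolute value $1$.

For $M\geq1$ we consider in the ring $\mathcal R=\OO[T,1/B]$ the element
\[
\phi_M=\sum_{j=0}^{M-1}\binom{1/q}{j}\Big(\frac{A-B}{B}\Big)^j.
\]
The binomial coefficients lie in $\OO$ because $q$ is odd. So $B^M\phi_M$ is a polynomial over $\OO$ of degree at most $DM$, and in $\mathcal R$ we have
\begin{equation}\label{eq:phi}
\phi_M\equiv1\pmod2,\qquad\phi_M^q\equiv A/B\pmod{2^M}.
\end{equation}
Thus $2^M$ divides $w^q-\phi_M(\zeta)^q$. The cofactor of $w-\phi_M(\zeta)$ in this difference is congruent to $q$ modulo $2$ and is therefore a unit. We conclude that
\begin{equation}\label{eq:wphi}
w\equiv\phi_M(\zeta)\pmod{2^M\OO[\zeta]}\qquad\text{for all }M\geq1.
\end{equation}

\smallskip\noindent\textbf{Step 2: A rational expression for $w$.}
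Put $\mu=\lceil2\Omega\rceil$, $M=3\mu$ and $N=4DM$. Then $M\leq7\Omega$ and $N\leq28D\Omega$, so $N<p/5$ by \eqref{eq:smallOmega}. Moreover $N\leq\Omega^3$ and $H\leq e^{\Omega/30}$, which gives
\begin{equation}\label{eq:mu}
4NHe^\Omega<4^\Omega\leq2^\mu.
\end{equation}

Let $\nu=[K_0:\QQ]$. Consider the pairs $(P,Q)$ of polynomials of degree less than $N$ whose coefficients have integer coordinates in $[0,4^\mu)$ with respect to the basis $\alpha^j$, $0\leq j<\nu$. There are $2^{4\nu MN/3}$ such pairs. The polynomial $B^M(Q\phi_M-P)$ has degree less than $5N/4$, so it lies in one of at most $2^{5\nu MN/4}$ classes modulo $2^M$. By taking a difference we find $P,Q\in\ZZ[\alpha][T]$, not both zero and of degree less than $N$, with
\[
B^M(Q\phi_M-P)\equiv0\pmod{2^M}
\]
and, by \eqref{eq:mu},
\begin{equation}\label{eq:PQ}
\|P\|,\|Q\|\leq2NH4^\mu<2^{M-1}e^{-\Omega}.
\end{equation}
By \eqref{eq:wphi} the algebraic integer $B(\zeta)(Q(\zeta)w-P(\zeta))$ is divisible by $2^M$. By \eqref{eq:PQ} all its conjugates have absolute value less than $2^M$. Hence
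\begin{equation}\label{eq:exact}
Q(\zeta)w=P(\zeta).
\end{equation}
As $N<[K:K_0]$, this shows in particular that neither $P$ nor $Q$ is zero.

\smallskip\noindent\textbf{Step 3: Differentiation.}
Put $M_1=\lfloor p/(4D)\rfloor$ and $\phi=\phi_{M_1}$. By \eqref{eq:wphi} and \eqref{eq:exact} the value of the polynomial $B^{M_1}(Q\phi-P)$ at $\zeta$ lies in $2^{M_1}\OO[\zeta]$. Its degree is less than $p/5+p/4<[K:K_0]$, so all its coefficients are divisible by $2^{M_1}$. This means that $P\equiv Q\phi$ modulo $2^{M_1}\mathcal R$. The ring $\mathcal R$ is stable under differentiation with respect to $T$. Differentiating the last congruence and \eqref{eq:phi}, we get modulo $2^{M_1}\mathcal R$ that
\[
P'Q-PQ'\equiv Q^2\phi',\qquad qAB\phi'\equiv(A'B-AB')\phi.
\]
Therefore the polynomial
\[
\Delta=qAB(P'Q-PQ')-PQ(A'B-AB')\in\OO_{K_0}[T]
\]
lies in $2^{M_1}\mathcal R$. Since $B(\zeta)$ is a unit, $B$ is nonzero modulo each prime above $2$. So by Gauss's lemma the coefficients of $\Delta$ are divisible by $2^{M_1}$.

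We check that $\Delta\neq0$. Otherwise $A/B$ would be a constant multiple of $(P/Q)^q$. Let $a$ be the largest index with $\theta_a\neq0$. The roots of $\alpha-\beta T^{4a+4}$ have absolute value $|t|^{-1/(4a+4)}$, and no other binomial in $A$ or $B$ has roots of this absolute value. So $A/B$ has order $\pm2$ at these roots, and this is not a multiple of $q$.

Consequently, by \eqref{eq:PQ} and Lemma~\ref{lem:q},
\[
2^{M_1}\leq\|\Delta\|\leq(2qN+2D)\,2^{2M-2}\leq p^42^{2M}.
\]
This gives $M_1\leq15\Omega$. But \eqref{eq:smallOmega} implies $M_1\geq p/(5D)>40\Omega$, a contradiction.
\end{proof}

It remains to bound $\lambda$ from above. Note that \eqref{eq:tail} is now available. We put
\[
L=20k^2
\]
and distinguish two cases according to the size of $q$.

\begin{mylemma}\label{lem:small}
If $q\leq2L$, then $\lambda\leq C_3k^{50}(\log p)^2$.
\end{mylemma}

\begin{proof}
Put $N_0=2qkL^2$. For a subspace $W$ of $\Lambda/q\ZZ^k$ let $\X(W)$ be the set of restrictions of the characters $\chi_\sigma$ to $W$. The ratio $|W|/|\X(W)|$ equals $1$ for $W=0$, and for the whole space it is at least $3^{k-r}/(2p)>2N_0$. When $W$ is enlarged by one dimension, the ratio grows at most by the factor $q$. So we can fix $W$ such that $\X=\X(W)$ satisfies
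\begin{equation}\label{eq:W}
2N_0|\X|\leq|W|\leq2qN_0|\X|.
\end{equation}
Let $\Theta\subset\Lambda$ be the set of representatives of $W$ in $\{0,\ldots,q-1\}^k$.

We look for integers $c_\theta$, $\theta\in\Theta$, such that
\[
\sum_{\theta\in\Theta,\ \chi(\theta)=\xi}c_\theta\,q^{2j}f_{\theta,j}(T)=0
\]
for all $\chi\in\X$, all $q$-th roots of unity $\xi$ and all $j<L$. Comparing coefficients of $T$, we get at most $q|\X|\sum_{j<L}(4kj+1)\leq N_0|\X|$ linear equations. By \eqref{eq:coeff}, \eqref{eq:W} and Lemma~\ref{lem:siegel} there is a nonzero solution with
\[
\sum_\theta|c_\theta|\leq|W|^2(6kq^2)^L\leq e^{k^3}.
\]
For every character $\chi$ of $W$ we put
\[
F_\chi(T,X)=\sum_{\theta\in\Theta}c_\theta\chi(\theta)f_\theta(T,X)=\sum_{j\geq0}F_{\chi,j}(T)X^j.
\]
For $\chi\in\X$ this series is divisible by $X^L$. Let $\eta=\sum_\theta c_\theta\gamma_\theta$. By \eqref{eq:chi}, \eqref{eq:tail} and Lemma~\ref{lem:lower} we have for all $\sigma\in\Sigma$ that
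\[
|\sigma(\eta)|=|F_{\chi_\sigma}(\omega_\sigma,t)|\leq2e^{k^3}(6k)^Le^{-L\lambda}<e^{-18k^2\lambda}.
\]
Lemma~\ref{lem:liouville} with $m=q$ shows that $\eta=0$.

Next we bound the order of vanishing from above. The $G_a$ are independent modulo $q$-th powers, so by Kummer theory the $f_\theta$, $\theta\in\Theta$, are linearly independent. Hence no $F_\chi$ is zero. The polynomial
\[
\prod_\chi\sum_{\theta\in\Theta}c_\theta\chi(\theta)Y_1^{\theta_1}\cdots Y_k^{\theta_k},
\]
where $\chi$ runs through all characters of $W$, is invariant under each substitution $Y_a\mapsto\zeta_qY_a$. So it is a polynomial in $Y_1^q,\ldots,Y_k^q$, of degree at most $|W|$ in each of these. Substituting $Y_a=G_a^{1/q}$, we see that
\[
\prod_{a=1}^kV_a(T^{-1},X)^{|W|}\prod_\chi F_\chi(T,X)
\]
is a nonzero polynomial in $X$ of degree at most $3k|W|$. Thus the orders of the $F_\chi$ at $X=0$ add up to at most $3k|W|$. By \eqref{eq:W} there is some $\sigma\in\Sigma$ such that the order $J$ of $F_{\chi_\sigma}$ satisfies
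\[
L\leq J\leq3k|W|/|\X|\leq6kqN_0\leq C_4k^{10}.
\]

Write $\chi_\sigma(\theta)=\zeta_q^{m(\theta)}$ with $0\leq m(\theta)<q$, and put $N=4kJ$ as well as
\[
E(Z,T)=q^{2J}T^{2kJ}\sum_{\theta\in\Theta}c_\theta Z^{m(\theta)}f_{\theta,J}(T)\in\ZZ[Z,T].
\]
Then $\deg_TE\leq N$ and $\|E\|\leq e^{k^3}(6kq^2)^J\leq e^N$, and $E(\zeta_q,T)\neq0$ by the definition of $J$. From $F_{\chi_\sigma}(\omega_\sigma,t)=0$ and \eqref{eq:tail} we obtain
\[
|E(\zeta_q,\omega_\sigma)|\leq2e^{k^3}q^{2J}(6k)^{J+1}e^{-\lambda}\leq e^{N-\lambda}.
\]
Now we apply Lemma~\ref{lem:root} with $S=1$. We have $N\leq C_5k^{11}$ and $\kappa=qN\leq C_6k^{13}$, so $4\kappa<p-1$ and
\[
\lambda\leq N+C_1N\kappa^3(\log p)^2\leq C_3k^{50}(\log p)^2.\qedhere
\]
\end{proof}

\begin{mylemma}\label{lem:large}
If $q>2L$, then $\lambda\leq C_7k^{10}(\log p)^2$.
\end{mylemma}

\begin{proof}
By \eqref{eq:room} some coset of $\Lambda$ contains $4pq$ elements of $\{0,1\}^k$. Subtracting one of them, we get a set $\Theta\subset\Lambda$ of $4pq$ vectors with $|\theta|\leq1$. We apply Lemma~\ref{lem:siegel} to the at most $2pq$ equations $\sum_{\chi_\sigma(\theta)=\xi}c_\theta=0$, where $\sigma\in\Sigma$ and $\xi^q=1$. This gives integers $c_\theta$, not all zero, with
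\begin{equation}\label{eq:order0}
\sum_{\theta\in\Theta}|c_\theta|\leq(4pq)^2\leq p^9,\qquad\sum_{\theta\in\Theta}c_\theta\chi_\sigma(\theta)=0\quad\text{for all }\sigma\in\Sigma.
\end{equation}
We may assume in addition that there are an index $a_0$ and some $\sigma_0\in\Sigma$ with
\begin{equation}\label{eq:order1}
\sum_{\theta\in\Theta}c_\theta\theta_{a_0}\chi_{\sigma_0}(\theta)\neq0.
\end{equation}
Indeed, the monomials in $\theta_1,\ldots,\theta_k$ span all functions on $\Theta$. So there is a monomial $\Pi$ of least degree such that $\sum_\theta c_\theta\Pi(\theta)\chi_\sigma(\theta)\neq0$ for some $\sigma$. By \eqref{eq:order0} it is not constant, say $\Pi=\theta_{a_0}\Pi_0$. We replace $c_\theta$ by $c_\theta\Pi_0(\theta)$. Then \eqref{eq:order1} holds, and \eqref{eq:order0} is preserved by the minimality of $\Pi$ and because $|\Pi_0(\theta)|\leq1$.

Put $S=\lfloor q/(2L)\rfloor$, so that $S\geq q/(4L)$. For $1\leq s\leq S$ let $\eta_s=\sum_\theta c_\theta\gamma_{s\theta}$. By \eqref{eq:chi} we have
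\begin{equation}\label{eq:etas}
\sigma(\eta_s)=\sum_{\theta\in\Theta}c_\theta\chi_\sigma(\theta)^sf_{s\theta}(\omega_\sigma,t).
\end{equation}
The constant term $\sum_\theta c_\theta\chi_\sigma(\theta)^s$ of this series in $t$ vanishes, since it is a conjugate in $\QQ(\zeta_q)$ of the sum in \eqref{eq:order0}. So $|\sigma(\eta_s)|\leq12kp^9e^{-\lambda}<e^{-\lambda/2}$ for all $\sigma$. As $18k^2s/q<1/2$, Lemma~\ref{lem:liouville} shows that $\eta_s=0$.

Now we look at the linear term. We have $f_{s\theta,1}=\frac sq\sum_a\theta_aR_a(T)$, where
\[
R_a(T)=T^{-a-1}+T^a+T-T^{a+1}-T^{-a}-T^{-1}.
\]
Write $\chi_{\sigma_0}(\theta)=\zeta_q^{m(\theta)}$ with $0\leq m(\theta)<q$, and put $N=3k$ as well as
\[
E(Z,T)=T^{k+1}\sum_{a=1}^kR_a(T)\sum_{\theta\in\Theta}c_\theta\theta_aZ^{m(\theta)}\in\ZZ[Z,T].
\]
Then $\deg_TE\leq N$ and $\|E\|\leq6kp^9\leq e^N$. The $R_a$ have distinct degrees, so $E(\zeta_q,T)\neq0$ by \eqref{eq:order1}. From $\sigma_0(\eta_s)=0$, \eqref{eq:etas} and \eqref{eq:tail} we get
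\[
|E(\zeta_q^s,\omega_{\sigma_0})|\leq2qp^9(6k)^2e^{-\lambda}\leq e^{N-\lambda}\qquad\text{for }1\leq s\leq S.
\]
Lemma~\ref{lem:root} applies with $\kappa=qN/S\leq240k^3$ and gives the claimed bound.
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large} show that $\lambda<k^{51}$ for $p>p_0$. This contradicts Lemma~\ref{lem:lower}. So Assumption~\eqref{eq:rank} is false, and we have
\begin{equation}\label{eq:final}
r_q(K)\geq\dim_{\FF_q}\A>p^{1/60}.
\end{equation}
The proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem \ref{thm:NL}}\label{sec:NL}

Let $(x,y,n,m)$ be a solution of \eqref{eq:NL} other than those listed in the introduction. By results going back to Nagell and Ljunggren, $m$ is odd and every prime factor of $n$ is at least $5$. For both signs of $x$ this is stated in \cite[Proposition 1]{BL}. Let $p\mid n$ and $q\mid m$ be primes.

\smallskip\noindent\textbf{Step 1: A fixed prime $p$.}
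Put $X=x^{n/p}$ and $f(X)=(X^p-1)/(X-1)$. Then $f(X)$ is positive and not divisible by $p^2$, and $\gcd(f(X),X-1)$ divides $p$. So the equation
\[
f(X)\cdot\frac{X-1}{x-1}=y^m
\]
implies $f(X)=p^\epsilon Y^m$ with $\epsilon\in\{0,1\}$ and $Y\in\ZZ$. Proposition~\ref{prop:super} bounds $|X|$, and hence $|x|$, $n$, $|y|$ and $m$, effectively in terms of $p$. Thus for each $p$ there are only finitely many solutions with $p\mid n$. After removing an effectively computable finite set of solutions, we may assume that all prime factors of $n$ exceed $p_0$.

\smallskip\noindent\textbf{Step 2: Large primes $p$.}
Theorem~\ref{thm:main} applies to the Lucas sequence with roots $x$ and $1$, and gives $r_q(\QQ(\zeta_p))>p^{1/60}$. Now let $q\neq p$, and let $\A$ be the group from Section~\ref{sec:main}. Let $\sigma$ be the automorphism of $\QQ(\zeta_p)$ with $\sigma(\zeta_p^g)=\zeta_p$. We regard $\A$ as a module over $\FF_q[X]$, where $X$ acts as $\sigma$. This module is generated by the class of $\afr_1\afr_{-1}^{-1}$. It is annihilated by $X^{(p-1)/2}+1$, because complex conjugation acts by inversion. By Stickelberger's theorem \cite[Theorem 6.10]{Washington}, the element $\Psi_p(\sigma)$ annihilates the class group of $\QQ(\zeta_p)$. Hence $\A$ is a quotient of $\FF_q[X]/(\Psi_p,X^{(p-1)/2}+1)$, and \eqref{eq:final} gives
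\[
i_q(p)\geq\dim_{\FF_q}\A>p^{1/60}.
\]
So $(p,q)$ is exceptional, which proves Theorem~\ref{thm:NL}.

\smallskip
Under either hypothesis of Corollary~\ref{cor:NL}, Theorem~\ref{thm:NL} shows that the prime factors of $n$ are bounded for the solutions in question. The corollary therefore follows from Step~1.

\end{document}
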